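\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Fi}{\operatorname{Fi}}

\begin{document}

\begin{center}
\LARGE\textsf{Sharp local limit theorems for Wiener space valued random variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when, and how fast, the density of a normalized sum of independent and identically distributed random variables on an abstract Wiener space converges to $1$ in $\LL^p$. We first prove a spectral radius formula for Wick powers, which replaces Fourier inversion. It gives a necessary and sufficient condition for convergence, together with Edgeworth expansions and almost everywhere convergence. Our main result is quantitative. If the summands are subgaussian, satisfy Cram\'er's condition and have R\'enyi divergence at most $D\geq1$ from the Gaussian measure, then the divergence of the sum is at most $CD/n$ for every $n\geq CD$. The constant depends neither on $D$ nor on the dimension, no Gaussian smoothing is assumed, and both the bound and the range of $n$ are optimal. We finish with the consequences for Berry--Esseen bounds in $\R^d$.
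\end{abstract}

\section{Introduction}

Let $X,X_1,X_2,\dots$ be independent and identically distributed, centered and with unit covariance, and put $S_n=(X_1+\dots+X_n)/\sqrt n$. A local limit theorem strengthens the weak convergence of $S_n$ to a convergence of densities. On the real line this was done in $\LL^1$ by Prokhorov (1952), uniformly by Gnedenko (1954), almost everywhere by Ranga Rao and Varadarajan (1960), and in relative entropy by Barron (1986). Write $f_n$ for the density of $S_n$ with respect to the Gaussian limit $\mu$, and let $p,q\in(1,\infty)$ be conjugate exponents. Bobkov, Chistyakov and G\"otze (2019) characterized, in each fixed finite dimension, the convergence to zero of the R\'enyi divergence
\[
D_p(S_n):=q\log\Vert f_n\Vert_{\LL^p(\mu)},
\]
which dominates the relative entropy.

Infinite dimensional spaces have no Lebesgue measure and no Fourier inversion formula, and Prokhorov's theorem can fail there (Bloznelis (2002); see also Davydov (1992)). Lanconelli and Stan (2016) observed that on an abstract Wiener space $f_n$ is a Wick power. They deduced $\LL^1$-convergence when $X$ contains an independent Gaussian summand $\sqrt{1-\alpha}\,Z$, with $Z$ of law $\mu$. Lanconelli (2016) treated other covariances under the same smoothing hypothesis. This leaves two questions. The first is which laws satisfy the local limit theorem when no smoothing is added. The second is how many summands are needed: the bound of Lanconelli and Stan does not involve the dimension, but it requires $n$ to be exponentially large in the divergence of one summand.

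We answer both questions. Theorem \ref{criterion} shows that, once the $f_n$ belong to $\LL^p$, they converge to $1$ in $\LL^p$ if and only if $Ee^{\langle X,h\rangle}<e^{q|h|^2/2}$ for every Cameron--Martin vector $h\neq0$. Thus the criterion of Bobkov, Chistyakov and G\"otze survives in infinite dimension. Our main result, Theorem \ref{main}, states that if $\log\Vert f_1\Vert_r\leq D$ for some $r>1$ and $D\geq1$, then
\begin{equation}\label{intro}
\Vert f_n-1\Vert_p\leq C\sqrt{\frac Dn}\quad\mbox{and}\quad D_p(S_n)\leq\frac{CD}{n}\qquad\mbox{for all }n\geq CD.
\end{equation}
Here $C$ depends only on $p$, $r$ and two constants that concern the one dimensional marginals of $X$: a subgaussian constant $\sigma^2<q$ and a Cram\'er constant. In other words, the divergence plays the role of the dimension. In $\R^d$, (\ref{intro}) gives the rate $d/n$ of product measures without independence of the coordinates, log-concavity or a spectral gap.

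The proofs start from the binomial expansion of Bergstr\"om (1951), applied to blocks of summands. Gelfand theory controls its tail and gives Theorem \ref{criterion}. To obtain (\ref{intro}) we make that step effective, through a bound on $\Vert f_n\Vert_p$ which is uniform in $n$ and an inverse theorem for Wick powers. We also prove a sharp bound on the third moment tensor, using recent results of van Handel (2025) and Hua, Song and Tudose (2026).

Section 2 fixes the notation and lists the known results that we use. Section 3 contains the criterion, three preparatory estimates, the main theorem, and a discussion of the finite dimensional case.

\section{Framework}

We refer to Bogachev (1998) and Janson (1997) for background. Let $(H,W,\mu)$ be an abstract Wiener space, and let $Z,Z',Z_1,Z_2,\dots$ be independent with law $\mu$. We write $|\cdot|$ for the norm of $H$, of its complexification $H_{\mathbb C}$ and of its Hilbert tensor powers. Functions may be complex valued, and $\Vert\cdot\Vert_p$ is the norm of $\LL^p=\LL^p(W,\mu)$. Throughout, $1<p<\infty$ and $q=p/(p-1)$. We denote by $\delta^l$ the multiple Wiener--It\^o integral and by $J_l$ the projection onto the $l$-th chaos.

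For $0\leq\lambda\leq1$ let $\Gamma(\lambda)w(x)=Ew(\lambda x+\sqrt{1-\lambda^2}Z)$. By Nelson's theorem, $\Gamma(\lambda)$ is a contraction from $\LL^p$ to $\LL^s$, $s\geq p$, when $\lambda^2\leq(p-1)/(s-1)$. Hence $J_l$ has norm at most $(b/2)^l$ on $\LL^p$, where $b:=2\sqrt{\max(p,q)-1}$. Summing a geometric series when $b\lambda\leq1$, and using contractivity otherwise, we get
\begin{equation}\label{tail}
\Vert\Gamma(\lambda)w\Vert_p\leq(b\lambda)^N\Vert w\Vert_p\qquad\mbox{if }J_lw=0\mbox{ for all }l<N.
\end{equation}

For $z=h+i\xi\in H_{\mathbb C}$ put $\EE(z)=\exp\{\delta(z)-z\cdot z/2\}$, the dot product being bilinear, and $e_\xi=e^{i\delta(\xi)}$. Then $\Vert\EE(z)\Vert_q=e^{Q(z)}$, where $Q(z)=((q-1)|h|^2+|\xi|^2)/2$. The $S$-transform of $w\in\LL^p$ is the entire function $\SSS w(z)=\int w\EE(z)d\mu$. It determines $w$, its homogeneous part of degree $l$ is $\SSS J_lw$, and $\SSS\Gamma(\lambda)w(z)=\SSS w(\lambda z)$. We set
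\begin{equation}\label{rho}
\rho_p(w):=\sup_z|\SSS w(z)|e^{-Q(z)}=\sup_{h,\xi\in H}e^{-q|h|^2/2}\Big|\int e^{\delta(h)}e_\xi w\,d\mu\Big|.
\end{equation}
Clearly $\rho_p(e_\xi w)=\rho_p(w)\leq\Vert w\Vert_p$.

If $t_1+\dots+t_n=1$, the Wick product $\Gamma(\sqrt{t_1})w_1\diamond\dots\diamond\Gamma(\sqrt{t_n})w_n$ is the conditional expectation of $\prod w_l(Z_l)$ given $\sum\sqrt{t_l}Z_l$. Its $\LL^s$ norm is therefore at most $\prod\Vert w_l\Vert_s$, for every $s\geq1$. With $\bar Z=n^{-1}\sum_{l\leq n}Z_l$, define
\begin{equation}\label{power}
w^{[n]}(x):=\big(\Gamma(n^{-1/2})w\big)^{\diamond n}(x)=E\prod_{l=1}^nw\Big(\frac x{\sqrt n}+Z_l-\bar Z\Big).
\end{equation}
If $X$ has density $f$, then $f_n=f^{[n]}$ (Lanconelli and Stan (2016), Proposition 3.1). The map $w\mapsto w^{[n]}$ commutes with $\Gamma(\lambda)$, and
\begin{gather*}
\SSS w^{[n]}(z)=\SSS w(z/\sqrt n)^n,\qquad (w^{[m]})^{[n]}=w^{[mn]},\\
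(e_\xi w)^{[n]}=e_{\sqrt n\xi}\,w^{[n]},\qquad |w^{[n]}|\leq|w|^{[n]}.
\end{gather*}

It is often easier to work with measures. We write convolution as multiplication, so that $\mu^n$ is the law of $\sqrt nZ$. Let $A_n$ be the space of complex measures with a density in $\LL^p(\mu^n)$. Rescaling by $\sqrt n$ identifies $A_n$ with $\LL^p$, and the bound on Wick products says that convolution maps $A_m\times A_n$ contractively into $A_{m+n}$. Under this identification $(w\mu)^n$ is $w^{[n]}$. If $a\in A_m$ is $w$, then $a\mu^{n-m}$ is $\Gamma(\sqrt{m/n})w$.

We call $X$ \emph{standardized} if $E\langle X,w^*\rangle=0$ and $E\langle X,w^*\rangle^2=|w^*|^2$ for all $w^*\in W^*$. Then $\langle X,h\rangle$ is defined by isometry for all $h\in H$. For a density $f\in\LL^p$ the condition means $J_1f=J_2f=0$.

The remaining facts concern $W=H=\R^d$.

\medskip\noindent\emph{Gaussian H\"older inequality} (a form of the Brascamp--Lieb inequality; Chen, Dafnis and Paouris (2015), Theorem 1). Let $Y_1,\dots,Y_n$ be jointly Gaussian centered vectors whose joint covariance is at most the block diagonal matrix with blocks $s_l\operatorname{Cov}(Y_l)$. Then for $g_l\geq0$
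\begin{equation}\label{BL}
E\prod g_l(Y_l)\leq\prod\big(Eg_l(Y_l)^{s_l}\big)^{1/s_l}.
\end{equation}

\noindent\emph{Transport inequality} (Bobkov and G\"otze (1999)). If $\Phi(x+v)\leq\Psi(x)+|v|^2/(2t)$ for all $x,v$, then
\begin{equation}\label{BG}
\log Ee^{\Phi(\sqrt tZ)}\leq E\Psi(\sqrt tZ).
\end{equation}

\noindent\emph{Entropy} (Bakry, Gentil and Ledoux (2014)). Let $\Ent(\pi|\pi')$ be the relative entropy. For a density $g$ put $\Ent(g)=\Ent(g\mu|\mu)$ and $\Fi(g)=\int|\nabla g|^2/g\,d\mu$. Then
\begin{gather}
\Ent(\pi|N(a,tI))\geq\frac1{2t}\Big|\int x\,d\pi-a\Big|^2,\label{mean}\\
\Ent(g)-\Ent(\Gamma(\lambda)g)\leq\frac{1-\lambda^2}2\Fi(g).\label{LSI}
\end{gather}
The case $\lambda=0$ of (\ref{LSI}) is the logarithmic Sobolev inequality.

\medskip\noindent\emph{Entire functions.} Let $\zeta=(Z+iZ')/\sqrt2$. For $\Psi$ entire on $\mathbb C^d$ and real $s\geq1$ put $\Vert\Psi\Vert_{(s)}=(E|\Psi(\zeta/\sqrt s)|^{2s})^{1/(2s)}$. The Bargmann isometry gives, for $w\in\LL^2$ and integer $k$,
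\begin{equation}\label{Barg}
\Vert w^{[k]}\Vert_2=\Vert\SSS w\Vert_{(k)}^k.
\end{equation}
Janson (1983) proved that $\Vert\Psi\Vert_{(s)}\leq\Vert\Psi\Vert_{(1)}$. Averaging over the rotations $z\mapsto e^{i\theta}z$ shows that passing to a homogeneous part does not increase $\Vert\cdot\Vert_{(s)}$. If $P$ is a homogeneous holomorphic polynomial of degree $l$, then
\begin{equation}\label{Lat}
\Vert P\Vert_{(k)}\leq C_l\Big(\sup_{|z|\leq1}|P(z)|+\sqrt{k'/k}\,\Vert P\Vert_{(k')}\Big),\qquad1\leq k'\leq k,
\end{equation}
with $C_l$ depending only on $l$. Indeed, the real and imaginary parts of $P$ are harmonic, so they lie in the $l$-th chaos of $\R^{2d}$. For $l\geq1$, Theorem 1 of Lata{\l}a (2006) and decoupling (Arcones and Gin\'e (1993)) show that $\Vert\delta^l(T)\Vert_{2k}$ is comparable, with constants depending on $l$, to $\sum_{j=1}^lk^{j/2}m_j(T)$. Here the $m_j$ are norms independent of $k$, and $m_l$ is the injective norm. After division by $k^{l/2}$, the term $j=l$ gives the supremum in (\ref{Lat}) by polarization, and the other terms give the second summand.

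\medskip\noindent\emph{Subgaussian vectors.} Let $\Vert Y\Vert_{\rm sg}$ be the least $K$ such that $E\exp(\langle Y,\theta\rangle^2/K^2)\leq2$ for all unit $\theta$. Theorem 1.1 of van Handel (2025) and Section 3 of Hua, Song and Tudose (2026) give an absolute constant $c_0>0$ with the following property.
\begin{itemize}
\item[(SG)] A centered, finitely supported $Y$ with $\Vert Y\Vert_{\rm sg}\leq c_0$ can be coupled with a standard Gaussian vector $G$ so that $E[G|Y]=Y$ and the conditional law of $G$ given $Y$ has a log-concave density with respect to $\mu$.
\end{itemize}
These conditional laws satisfy the Poincar\'e inequality with constant one.

\section{Main results}

From now on $\nu$ is the law of $X$, and $f_n$ is the density of $S_n$ with respect to $\mu$ whenever it exists.

\subsection{A necessary and sufficient condition}

Our substitute for Fourier inversion is a Gaussian analogue of the Beurling--Gelfand formula for convolution powers.

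\begin{proposition}\label{radius}
For every $w\in\LL^p$ we have $\lim_n\Vert w^{[n]}\Vert_p^{1/n}=\rho_p(w)$.
\end{proposition}

\begin{proof}
One inequality follows from $\rho_p(w)^n=\rho_p(w^{[n]})\leq\Vert w^{[n]}\Vert_p$. For the other, let $A_0$ consist of the multiples of the point mass at $0$. The $\ell^1$-direct sum of the spaces $A_n$, $n\geq0$, is a commutative unital Banach algebra under convolution. By Gelfand's formula the limit exists and equals $|\chi(w\mu)|$ for some character $\chi$.

On $A_1$ the character is integration against some $g$ with $\Vert g\Vert_q\leq1$. For $h\in H$ the measure $\EE(h)\mu$ is the translate of $\mu$ by $h$, so $(\EE(h)\mu)(\EE(h')\mu)=(\EE(h+h')\mu)\mu$. Applying $\chi$ gives
\[
\SSS g(h)\,\SSS g(h')=\SSS g(h+h')\,\SSS g(0),\qquad h,h'\in H.
\]
If $c:=\SSS g(0)$ vanishes, then $g=0$. Otherwise $\SSS g/c$ is a continuous homomorphism from $H$ to $\mathbb C\setminus\{0\}$, hence of the form $h\mapsto e^{z\cdot h}$ with $z\in H_{\mathbb C}$. Thus $g=c\,\EE(z)$ with $|c|\leq e^{-Q(z)}$, and $|\chi(w\mu)|\leq\rho_p(w)$.
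\end{proof}

We will apply this formula to $f_m-1$ by means of the next proposition.

\begin{proposition}\label{blocks}
(a) Let $X$ be standardized, let $f_j,f_m\in\LL^p$, $u=f_m-1$ and $n=j+mN$. Then $\nu^n=\sum_{k=0}^NT_k$, where
\[
T_k=\binom Nk\nu^j(\nu^m-\mu^m)^k\mu^{m(N-k)},
\]
and for $k\geq1$
\begin{equation}\label{terms}
\Vert T_k\Vert_p\leq\Vert f_j\Vert_p\big(eb^3\sqrt{k/N}\big)^k\Vert u^{[k]}\Vert_p.
\end{equation}
(b) Let $g\in\LL^p$ satisfy $|\SSS g(z)-1|\leq K|z|^3$ for $|z|\leq1$, and
\begin{equation}\label{gap}
\sup_{|z|\geq\varepsilon}|\SSS g(z)|e^{-Q(z)}\leq\gamma(\varepsilon)<1\qquad\mbox{for every }\varepsilon>0.
\end{equation}
Then $\rho_p(g^{[m]}-1)\to0$, at a rate depending only on $p$, $K$ and the function $\gamma$.
\end{proposition}

\begin{proof}
The identity in (a) is the binomial theorem. Since $\SSS u$ vanishes to order three at $0$, we have $J_lu^{[k]}=0$ for $l<3k$. Now use (\ref{tail}) with $\lambda=\sqrt{k/N}$, and $\binom Nk\leq(eN/k)^k$.

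For (b), note that $\rho_p(g^{[m]}-1)=\sup_z|\SSS g(z)^m-1|e^{-mQ(z)}$. Choose $\varepsilon\leq1$ so that $K|z|^3\leq Q(z)/2$ for $|z|\leq\varepsilon$. For such $z$ the expression is at most $mK|z|^3e^{-mQ(z)/2}=O(m^{-1/2})$. For the remaining $z$ it is at most $\gamma(\varepsilon)^m+e^{-mQ(z)}$.
\end{proof}

\begin{theorem}\label{criterion}
Let $X$ be any $W$-valued random variable. The densities $f_n$ exist for large $n$ and converge to $1$ in $\LL^p$ if and only if
\begin{itemize}
\item[(i)] $X$ is standardized;
\item[(ii)] $f_n$ exists and belongs to $\LL^p$ for two consecutive values of $n$;
\item[(iii)] $Ee^{\langle X,h\rangle}<e^{q|h|^2/2}$ for all $h\in H\setminus\{0\}$.
\end{itemize}
In that case, for every integer $s\geq1$,
\begin{equation}\label{edge}
\Big\Vert f_n-\sum_{l<3s}J_lf_n\Big\Vert_p=O(n^{-s/2}).
\end{equation}
Moreover, the third moment tensor $\kappa_3$ of $X$ belongs to $H^{\otimes3}$, and $\sqrt n(f_n-1)\to\delta^3(\kappa_3)/6$ in $\LL^p$ and almost everywhere.
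\end{theorem}

\begin{remark}\label{auto}
Let $X$ be standardized with a density $f\in\LL^r$, $r>1$. Then $\SSS f(h)=1+O(|h|^3)$ near $0$, and $\SSS f(h)\leq\Vert f\Vert_re^{|h|^2/(2(r-1))}$ everywhere. Hence (ii) and (iii) hold for $p$ close to $1$. In particular the theorem of Lanconelli and Stan (2016) is true without its smoothing hypothesis.
\end{remark}

\begin{proof}
Suppose that $\Vert f_n-1\Vert_p\to0$. Then (ii) holds. The first two moments of $\langle S_n,w^*\rangle$ converge to the Gaussian ones, which forces (i). For $h\neq0$, (\ref{rho}) gives
\[
\big(e^{-q|h|^2/2}Ee^{\langle X,h\rangle}\big)^n=\SSS f_n(\sqrt nh)e^{-nQ(h)}\leq\Vert f_n-1\Vert_p+e^{-nQ(h)}\to0,
\]
and (iii) follows.

Conversely, assume (i)--(iii). The indices $n$ with $f_n\in\LL^p$ form a semigroup, so they include all $n\geq n_0$ for some $n_0$. We check (\ref{gap}) for $g=f_{n_0}$. For $z=h+i\xi\neq0$ we have $|\SSS g(z)|e^{-Q(z)}<1$. This follows from (iii) if $h\neq0$, and from the absolute continuity of the law of $\delta(\xi)$ under $g\mu$ if $h=0$. Approximate $g$ in $\LL^p$ by polynomials in finitely many coordinates and use $\rho_p\leq\Vert\cdot\Vert_p$. This shows that $|\SSS g|e^{-Q}$ vanishes at infinity and that $\SSS g$ is weakly continuous on bounded sets. Suppose now that $|z_k|\geq\varepsilon$ and $|\SSS g(z_k)|e^{-Q(z_k)}\to1$. A subsequence converges weakly, and its limit must be $0$ because $Q$ is weakly lower semicontinuous. Along it $\SSS g(z_k)\to1$, which contradicts $\inf_kQ(z_k)>0$. This proves (\ref{gap}).

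By Proposition \ref{blocks}(b) there is a multiple $m$ of $n_0$ for which $u=f_m-1$ satisfies $eb^3\rho_p(u)<1$. Write $n=j+mN$ with $m\leq j<2m$. By (\ref{terms}) and Proposition \ref{radius},
\[
\sum_{k\geq s}\Vert T_k\Vert_p\leq\Vert f_j\Vert_pN^{-s/2}\sum_{k\geq s}k^{s/2}(eb^3)^k\Vert u^{[k]}\Vert_p=O(n^{-s/2}).
\]
For $k<s$ the term $T_k$ is $\binom Nk\Gamma(\sqrt{(j+mk)/n})$ applied to one of finitely many elements of $\LL^p$. By (\ref{tail}), its image under the bounded operator $I-\sum_{l<3s}J_l$ has norm $O(n^{k-3s/2})$. This proves (\ref{edge}).

Let $\kappa_l$ be the cumulant forms of $X$. As power series,
\[
\SSS f_n(z)=\exp\Big\{\sum_{l\geq3}n^{1-l/2}\kappa_l(z,\dots,z)/l!\Big\}.
\]
Taking the logarithm for $n=n_0$ shows that $\kappa_l\in H^{\otimes l}$. Expanding the exponential shows that $J_lf_n$ is a polynomial in $n^{-1/2}$ with coefficients in the $l$-th chaos, so (\ref{edge}) is the Edgeworth expansion. We have $J_3f_n=\delta^3(\kappa_3)/(6\sqrt n)$, and for $l\geq4$ the polynomial is divisible by $n^{-1}$. The last assertion now follows from (\ref{edge}) with $s=4$, because $\sum_n\sqrt n\,n^{-2}<\infty$.
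\end{proof}

\subsection{Three dimension independent estimates}

Proposition \ref{radius} gives no information on the size of the constants. For a quantitative theorem we assume that $X$ is standardized, has a density $f$, and satisfies
\begin{itemize}
\item[(H1)] $\Vert f\Vert_r\leq e^D$, where $r>1$ and $D\geq1$;
\item[(H2)] $Ee^{\langle X,h\rangle}\leq e^{\sigma^2|h|^2/2}$ for all $h\in H$;
\item[(H3)] $|Ee^{i\langle X,\xi\rangle}|\leq1-\eta$ for all $\xi\in H$ with $|\xi|\geq1$, where $\eta>0$.
\end{itemize}
In this subsection $W=\R^d$. The letters $C,c$ denote positive constants that may change from line to line. They depend only on the parameters named in each statement, and never on $d$ or $D$. We write $P_tF(x)=EF(x+\sqrt tZ)$.

Condition (H2) bounds $P_1f=\SSS f$ around the origin. The next lemma transfers this bound to $P_{1-t}f$ around a typical point $\sqrt tZ$, although that point has norm about $\sqrt{td}$.

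\begin{lemma}\label{transfer}
Let $r>1$ and $0\leq\beta_0<\beta$. There is $C=C(r,\beta_0,\beta)$ with the following property. Let $0<t\leq1/C$ and $L\geq1$, and let $F$ be a density with $\Vert F\Vert_r\leq e^L$ and $P_1F(h)\leq\exp(tL+\beta_0|h|^2/2)$ for all $h$. Put
\[
\phi=\log P_{1-t}F,\qquad\Delta(x)=\sup_v\big\{\phi(x+v)-\phi(x)-\beta|v|^2/2\big\}.
\]
Then $E\Delta(\sqrt tZ)\leq CtL$.
\end{lemma}

\begin{proof}
For small $\varepsilon$, the normalization of $\varepsilon+\min(F,1/\varepsilon)$ satisfies the hypotheses with $2L$ in place of $L$. By Fatou's lemma we may thus assume that $F$ and $1/F$ are bounded. Let $B=\sqrt tZ$ and $B'=\sqrt tZ'$, and let $M=M(B)$ be a measurable, necessarily bounded, maximizer in the definition of $\Delta(B)$. Put $R=E\Delta(B)+E|M|^2$.

We will replace $B$ by $B'$ while keeping $M$ fixed. For $0\leq\alpha\leq\pi/2$ let
\[
B_\alpha=B\cos\alpha+B'\sin\alpha,\qquad A=B_\alpha+M,\qquad y(\alpha)=E\phi(A).
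\]
The vectors $B_\alpha$ and $\dot B_\alpha=dB_\alpha/d\alpha$ are independent copies of $B$. The reverse hypercontractive inequality of Borell (1982), followed by H\"older's inequality, gives
\[
E\phi(B)\geq\frac1{1-t}\log\int F^{1-t}d\mu\geq-\frac{trL}{(1-t)(r-1)}.
\]
By Jensen's inequality $y(\pi/2)\leq E\log P_1F(M)$. Hence
\begin{equation}\label{ends}
y(0)-y(\pi/2)\geq E\Delta(B)+\frac{\beta-\beta_0}2E|M|^2-CtL\geq cR-CtL.
\end{equation}

Let $\tau=(1-t)/2$, and let $\pi_a$ be the law with density $e^{-\phi(a)}P_\tau F$ with respect to $N(a,\tau I)$. These laws form an exponential family. For fixed $x,v$ the function
\begin{equation}\label{convex}
g(s)=\phi(x+sv)-\phi(x)+s^2|v|^2/(2\tau)
\end{equation}
is therefore convex, and $\Ent(\pi_{x+v}|\pi_x)=g'(1)-g(1)\leq g(2)-2g(1)$. Since $g(0)=0$ and $g(s)\leq\Delta(x)+Cs^2|v|^2$, convexity gives $|g|\leq\Delta(x)+C|v|^2$ on $[-2,2]$. Taking $x=B_\alpha$ and $v=M$, we obtain
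\begin{equation}\label{two}
E\Ent(\pi_A|\pi_{B_\alpha})\leq CR,\qquad-y(\alpha)\leq C(L+R).
\end{equation}

Given $(B,B')$, draw $(U,V)$ from the chain $A\to U\to V$ with independent $N(0,\tau I)$ steps, reweighted by the density $F(V)e^{-\phi(A)}$. Then $U$ has conditional law $\pi_A$. Since $\nabla\phi(a)=\int\nabla\log P_\tau F\,d\pi_a$,
\begin{equation}\label{deriv}
y'(\alpha)=E\big\langle\nabla\log P_\tau F(U),E[\dot B_\alpha|U]\big\rangle.
\end{equation}
Let $\mathcal I$ denote mutual information. By (\ref{mean}), the independence of $B_\alpha$ and $\dot B_\alpha$, and (\ref{two}),
\[
\frac1{2t}E\big|E[\dot B_\alpha|U]\big|^2\leq\mathcal I(\dot B_\alpha;U)\leq\mathcal I(\dot B_\alpha;U|B_\alpha)\leq E\Ent(\pi_A|\pi_{B_\alpha})\leq CR.
\]

To bound the other factor in (\ref{deriv}), let $K=E\log F(V)-y(\alpha)$. This is the mean relative entropy of the reweighted chain, and also of its endpoint $V$, with respect to the unweighted one. As $\tau\nabla\log P_\tau F(U)=E[V-U|U]$, the chain rule and (\ref{mean}) give $E|\nabla\log P_\tau F(U)|^2\leq2K/\tau$. The average of $N(B_\alpha,2\tau I)$ is $\mu$, so convexity of entropy and (\ref{mean}) give
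\[
\Ent({\rm law}(V)|\mu)\leq K+\frac{E\langle V-A,M\rangle}{2\tau}+\frac{E|M|^2}{4\tau}\leq\frac{1+r}2K+CE|M|^2.
\]
The variational formula for entropy gives $r(K+y(\alpha))\leq\Ent({\rm law}(V)|\mu)+rL$. Together with (\ref{two}) this yields $K\leq C(L+R)$.

Thus $|y'|\leq C\sqrt{tR(L+R)}$, and (\ref{ends}) gives $R\leq CtL+C\sqrt{tR(L+R)}$. Since $R$ is finite, $R\leq CtL$ when $t$ is small enough.
\end{proof}

\begin{proposition}\label{uniform}
Assume (H1) and (H2) with $\sigma^2<q$. There is $C=C(p,r,\sigma)$ such that
\begin{itemize}
\item[(a)] $\Vert f_n\Vert_p\leq e^{CD}$ for all $n\geq C$;
\item[(b)] $\Vert\Gamma(\sqrt t)f\Vert_2\leq e^{Ct^2D}$ for all $0<t\leq1/C$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Put $t=1/n$, $s=1/(1-t)$ and $a=(s-1)/(\sqrt r-1)\leq Ct$. Two applications of H\"older's inequality give
\[
P_1f^s(h)\leq\SSS f(h)^{1-a}\Big(\int f^{\sqrt r}\EE(h)d\mu\Big)^a\leq\exp\Big\{CtD+(\sigma^2-1+Ct)\frac{|h|^2}2\Big\}.
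\]
In particular $1\leq\int f^sd\mu\leq e^{CtD}$. For $n\geq C$, Lemma \ref{transfer} applies to $F=f^s/\int f^sd\mu$, with exponent $\sqrt r$, $L=CD$, $\beta=q-1$ and $\beta_0=(\sigma^2+q)/2-1$.

The vectors $Y_l=Z_l-\bar Z$ have covariance $(1-t)I$, joint covariance at most the identity, and sum zero. Insert the factor $1=\prod_le^{\langle\theta,Y_l\rangle}$ in (\ref{power}) and apply (\ref{BL}) with all exponents equal to $s$. For all $x,\theta\in\R^d$ this gives
\[
\log f_n(\sqrt nx)\leq CD+(n-1)\phi(x+\theta)+n|\theta|^2/2.
\]
Replace $x$ by $x+v$ and take $\theta=-v/p$. As $q=p\beta$,
\begin{align*}
p\log f_n(\sqrt n(x+v))-\frac n2|v|^2&\leq CD+p(n-1)\phi(x+v/q)-\frac{pn\beta}2|v/q|^2\\
&\leq CD+p(n-1)\big(\phi(x)+\Delta(x)\big).
\end{align*}
Now apply (\ref{BG}), the lemma, and Jensen's inequality $E\phi(\sqrt tZ)\leq0$.

(b) Apply the lemma to $F=f$, with $\beta_0=\sigma^2-1$ and $\beta=\sigma^2$. For $0<\varepsilon\leq1$ the convex function (\ref{convex}) satisfies $g(1)\leq\varepsilon g(1/\varepsilon)$, so
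\[
\phi(x+v)\leq\phi(x)+\varepsilon\Delta(x)+C_1|v|^2/\varepsilon
\]
for a constant $C_1$. Take $\varepsilon=4C_1t$ and apply (\ref{BG}) to $\Phi=2\phi$. We get $\log\Vert\Gamma(\sqrt t)f\Vert_2\leq\varepsilon E\Delta(\sqrt tZ)\leq Ct^2D$.
\end{proof}

The second estimate controls the leading term of the Edgeworth expansion. Hypercontractivity alone would give $|\kappa_3|^2\leq CD^3$. For another use of Gaussian convex domination in moment estimates for polynomials, see Chen and Sanz-Alonso (2026).

\begin{proposition}\label{third}
Under (H1) and (H2) we have $|\kappa_3|^2\leq C(r,\sigma)D$.
\end{proposition}

\begin{proof}
We use Bessel's inequality in the form $|E[A\otimes B]|^2\leq\Vert E[A\otimes A]\Vert_{\rm op}E|B|^2$.

\emph{Step 1.} If $Y=(V,U)\in\R^d\times\R^k$ and $\Vert Y\Vert_{\rm sg}\leq K$, then, with an absolute constant,
\begin{equation}\label{VUU}
|E[V\otimes U\otimes U]|\leq CK^3\sqrt k.
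\end{equation}
Centering $Y$ changes the tensor by a product of three means and by products of a mean with a covariance block of rank at most $k$. These terms obey the stated bound. After centering, scaling, and approximating $Y$ by conditional expectations over finite partitions, we may use (SG).

Let $\Xi=G-Y$ and $\Sigma=\operatorname{Cov}(\Xi|Y)\leq I$. Expand the $(V,U,U)$ block of the identity $E(Y+\Xi)^{\otimes3}=0$. The terms with one factor $\Xi$ vanish. Each of the three terms with two such factors pairs a component of $Y$ with a block of $\Sigma$ of rank at most $k$. Since $\operatorname{Cov}(Y)\leq I$, its norm is at most $\sqrt k$ by Bessel's inequality. Finally, the Poincar\'e inequality gives $\operatorname{Var}(\langle T\Xi,\Xi\rangle|Y)\leq4|T|^2$ for every matrix $T$. Hence $|E[\Xi_j\,\Xi\otimes\Xi]|\leq2$ for each coordinate $j$, and the term with three factors has norm at most $2\sqrt k$. This proves (\ref{VUU}).

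\emph{Step 2.} The bound (\ref{VUU}) also holds if $U$ takes values in $\R^d$, provided that $|U|^2\leq k$ and $K\geq1$. Let $\Pi$ be a $k\times d$ matrix with independent $N(0,1/k)$ entries. From $E_\Pi\langle\Pi x,\Pi y\rangle^2=(1+1/k)\langle x,y\rangle^2+|x|^2|y|^2/k$ we get
\[
E_\Pi\big|E[V\otimes\Pi U\otimes\Pi U]\big|^2=\Big(1+\frac1k\Big)\big|E[V\otimes U\otimes U]\big|^2+\frac1k\big|E[|U|^2V]\big|^2.
\]
The seminorm $\mathcal N(x)=\Vert\langle U,x\rangle\Vert_{\rm sg}$ is $K$-Lipschitz. It satisfies $E\mathcal N(Z)\leq C\sqrt k$, because $E\exp(\langle U,Z\rangle^2/(4k))\leq\sqrt2$ for $Z$ independent of $U$. Chevet's inequality (Ledoux and Talagrand (1991), Theorem 3.20) gives
\[
E_\Pi\Vert\Pi U\Vert_{\rm sg}=E_\Pi\sup_{|\theta|=1}\mathcal N(\Pi^*\theta)\leq k^{-1/2}E\mathcal N(Z)+K\leq CK.
\]
By Gaussian concentration $E_\Pi\Vert\Pi U\Vert_{\rm sg}^6\leq CK^6$. It remains to apply Step 1 to $(V,\Pi U)$ and average.

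\emph{Step 3.} If $\nu(A)\geq e^{-D}$, then $\mu(A)\geq e^{-CD}$ by (H1). By Gaussian concentration, for a suitable integer $k\leq CD$ the $\sqrt k$-neighbourhood of every such $A$ has $\mu$-measure at least $1-e^{-D}$. The theorem of Strassen (1965) therefore couples $X$ with a standard Gaussian $G$ so that the event $\Omega=\{|X-G|^2>k\}$ has probability at most $e^{-D}$.

Let $\mathcal H_l$ be the Hermite tensors, so that $\kappa_3=E[\mathcal H_3(X)-\mathcal H_3(G)]$. For a unit tensor $T$, (H1) and hypercontractivity give $E\langle T,\mathcal H_3(X)\rangle^2\leq Ce^D$. By the Cauchy--Schwarz inequality, the contribution of $\Omega$ to $\kappa_3$ has norm at most $C$. With $U=(X-G)1_{\Omega^c}$, the rest is $E[\mathcal H_3(G+U)-\mathcal H_3(G)]$, which is the symmetrization of
\[
3E[\mathcal H_2(G)\otimes U]+E[(3G+U)\otimes U\otimes U].
\]
The first term has norm at most $3\sqrt{2k}$ by Bessel's inequality. Step 2 applies to the second, since $\Vert U\Vert_{\rm sg}\leq\Vert X\Vert_{\rm sg}+\Vert G\Vert_{\rm sg}\leq C$.
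\end{proof}

The third estimate is the one that removes the smoothing. It says that a function with a large Wick power can be multiplied by a linear phase so as to survive the Ornstein--Uhlenbeck operator. Inverse theorems of a similar shape hold on products of finite sets (Bhangale, et al. (2024)). Our proof uses an identity of Carlen (1991), and the idea that a small deficit in the logarithmic Sobolev inequality signals a mixture of Gaussian translates (Eldan, Lehec and Shenfeld (2020)).

\begin{proposition}\label{inverse}
Let $0<\lambda<1$. There are an integer $j$ and constants $C,\theta>0$, depending only on $p$ and $\lambda$, such that
\[
\Vert w^{[j]}\Vert_1\leq C\sup_{\xi\in\R^d}\Vert\Gamma(\lambda)(e_\xi w)\Vert_p^\theta\qquad\mbox{whenever }\Vert w\Vert_p\leq1.
\]
\end{proposition}

\begin{proof}
For $a\in\mathbb C^d$ let $\WW_a$ be the unitary Weyl operator on $\LL^2$, defined by
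\[
\SSS\WW_aw(z)=\SSS w(z+a)e^{-z\cdot\bar a-|a|^2/2}.
\]
It translates the function $|\SSS w(z)|^2e^{-|z|^2}$. For real $h,\xi$ we have $\WW_{i\xi}w=e_\xi w$ and $\WW_hw(x)=w(x+2h)e^{-h\cdot x-|h|^2}$, and $\WW_{h+i\xi}$ is a unimodular multiple of $\WW_h\WW_{i\xi}$.

\emph{Step 1.} We show that
\begin{equation}\label{inv2}
\Vert w^{[3]}\Vert_2^{10/3}\leq\sup_a\Vert\Gamma(\sqrt{3/4})\WW_aw\Vert_2\qquad\mbox{if }\Vert w\Vert_2\leq1.
\end{equation}
By scaling and continuity we may take $w$ to be a polynomial of norm one. Let $\Psi=\SSS w$, $\ell(s)=-2\log\Vert\Psi\Vert_{(s)}$ and $L=\ell(3)$, so that $e^{-L}=\Vert w^{[3]}\Vert_2^{2/3}$. For $s>1$ the function
\[
g(x)=e^{s\ell(s)}|\Psi(x/\sqrt{2s})|^{2s}
\]
is a $C^2$ density for the standard Gaussian measure $\gamma$ on $\mathbb C^d=\R^{2d}$. Since $\log g$ is harmonic outside its null set of zeros, the Laplacian of $g$ equals $|\nabla g|^2/g$ there. Integration by parts gives Carlen's identity $\int x\cdot\nabla g\,d\gamma=\Fi(g)$. Differentiating $\int g\,d\gamma=1$ in $s$, we find
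\[
s^2\ell'(s)=\tfrac12\Fi(g)-\Ent(g)\geq0.
\]
As $\ell(1)=0$, we can fix $s\in[2,3]$ with $\ell(s)\leq L$ and $\ell'(s)\leq L$. Put $\bar g=\Gamma(2^{-1/2})g$. By (\ref{LSI}),
\[
\Ent(g)-2\Ent(\bar g)\leq\tfrac12\Fi(g)-\Ent(g)\leq9L.
\]

Let $(Y_1,Y_2)$ have density $g((y_1+y_2)/\sqrt2)$ with respect to $\gamma\otimes\gamma$. Both marginals are $\bar g\gamma$. The conditional law $\pi$ of $Y_1$ given $Y_2$ has mean $y=\nabla\log\bar g(Y_2)$. With $\gamma_y=N(y,I)$, the chain rule and the logarithmic Sobolev inequality give
\begin{align*}
E\Ent(\pi|\bar g\gamma)&=\Ent(g)-2\Ent(\bar g)\leq9L,\\
E\Ent(\pi|\gamma_y)&=\Ent(g)-\Ent(\bar g)-\tfrac12\Fi(\bar g)\leq9L.
\end{align*}
By Jensen's inequality, for some value of $Y_2$,
\[
\log\int\Big(\frac{d(\bar g\gamma)}{d\gamma_y}\Big)^{1/s}d\gamma_y\geq-\frac1s\Ent(\pi|\bar g\gamma)-\Big(1-\frac1s\Big)\Ent(\pi|\gamma_y)\geq-9L.
\]
Replacing $w$ by $\WW_aw$ preserves $\ell$ and translates $\bar g\gamma$ by $-\sqrt s\,a$. Take $a=y/\sqrt s$ and $\Psi_a=\SSS\WW_aw$, and let $\zeta'$ be an independent copy of $\zeta$. The last inequality, followed by Janson's inequality in the variable $\zeta'$, gives
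\[
e^{-10L}\leq E_\zeta\Big(E_{\zeta'}\Big|\Psi_a\Big(\frac{\zeta+\zeta'}{\sqrt{2s}}\Big)\Big|^{2s}\Big)^{1/s}\leq E\Big|\Psi_a\Big(\frac\zeta{\sqrt{2s}}+\frac{\zeta'}{\sqrt2}\Big)\Big|^2.
\]
Since $\frac1{2s}+\frac12\leq\frac34$, the right side is at most $\Vert\Gamma(\sqrt{3/4})\WW_aw\Vert_2^2$. This proves (\ref{inv2}).

\emph{Step 2.} We dispose of the real part of $a$. Let $\Vert v\Vert_4\leq1$ and $\Lambda=\Vert\Gamma(\sqrt{3/4})\WW_hv\Vert_2$. A change of variables and the Cauchy--Schwarz inequality give
\[
\int|\WW_hv|^{7/4}d\mu=\int|v|^{7/4}e^{(h\cdot x-|h|^2)/4}d\mu\leq e^{-3|h|^2/16},
\]
so $\Lambda^2\leq e^{-|h|^2/8}$ by Nelson's theorem. On the other hand, a Gaussian shift and the reproducing kernel bound $|\Phi(z)|^2\leq e^{8|z|^2}E|\Phi(\zeta'/\sqrt8)|^2$ for entire $\Phi$ give
\[
\Lambda^2=e^{-|h|^2/4}E\big|\SSS v\big(\sqrt{3/4}\,\zeta+h/4\big)\big|^2\leq e^{|h|^2/4}\Vert\Gamma(\lambda_1)v\Vert_2^2,
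\]
where $\lambda_1=\sqrt{7/8}$. Together these bounds yield $\Lambda^3\leq\Vert\Gamma(\lambda_1)v\Vert_2\leq\Vert\Gamma(\lambda_1)v\Vert_1^{1/3}$. With (\ref{inv2}) and scaling we conclude that, for $A\geq1$,
\begin{equation}\label{inv4}
\Vert w^{[3]}\Vert_1\leq A^3\sup_\xi\Vert\Gamma(\lambda_1)(e_\xi w)\Vert_1^{1/30}\qquad\mbox{if }\Vert w\Vert_4\leq A.
\end{equation}

\emph{Step 3.} We pass from $\LL^4$ to $\LL^p$ by a smooth cutoff. Let $\Vert w\Vert_p\leq1$, fix an integer $k>q$ and put $v=w^{[k]}$. For $\lambda_2\leq1$ consider the Gaussian vectors $Z$ and
\[
Y_l=\sqrt{(1-\lambda_2^2)/k}\,Z+Z_l-\bar Z,\qquad l\leq k,
\]
the latter with covariance $(1-\lambda_2^2/k)I$. When $\lambda_2=1$ their joint covariance is at most the identity, and $p(1-1/k)>1$. By continuity, (\ref{BL}) applies with exponents $4/3,p,\dots,p$ for some $\lambda_2<1$ depending only on $p$. By (\ref{power}) and the duality between $\LL^{4/3}$ and $\LL^4$ in the variable $Z$, it gives the pointwise bound
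\[
\big(\Gamma(\lambda_2)|v|^4\big)^{1/4}\leq\big(\Gamma(\lambda_2/\sqrt k)|w|^p\big)^{k/p}.
\]
Let $\Omega=\{\Gamma(\lambda_2)|v|^4\leq A^4\}$ and $\omega=\Gamma(\lambda_2)1_\Omega$. By Markov's inequality $\mu(\Omega^c)\leq A^{-p/k}$. Hence
\[
\Vert v-\omega v\Vert_1\leq\Vert1-\omega\Vert_q\leq A^{-c},\qquad\Vert\omega v\Vert_4^4\leq\int_\Omega\Gamma(\lambda_2)|v|^4d\mu\leq A^4.
\]

Put $V_l=\lambda_lZ+\sqrt{1-\lambda_l^2}Z_l$ for $l=1,2$. For integrable $g$ we have $\Gamma(\lambda_1)(\omega g)(V_1)=E[1_\Omega(V_2)g(Z)|V_1]$. Also $E[g(Z)|V_1,V_2]$ is $\Gamma(\lambda_3)g$ evaluated at a standard Gaussian vector, for some $\lambda_3<1$ determined by $\lambda_1$ and $\lambda_2$. Therefore
\[
\Vert\Gamma(\lambda_1)(e_\xi\omega v)\Vert_1\leq\Vert\Gamma(\lambda_3)(e_\xi v)\Vert_1\leq\Vert\Gamma(\lambda_3)(e_{\xi/\sqrt k}w)\Vert_p.
\]

Finally, if $\Vert g\Vert_p\leq1$, then $\Vert\Gamma(\lambda_3)g\Vert_p\leq C\Vert\Gamma(\lambda)g\Vert_p^c$. This is clear if $\lambda_3\leq\lambda$. In the other case, recall that $z\mapsto\Gamma(e^{-z})g$ is holomorphic and bounded in $\LL^p$ on a sector around the positive axis, with aperture and bound depending only on $p$ (Stein (1970), Chapter III). On the half-line $z\geq\log(1/\lambda)$ its norm is at most $\Vert\Gamma(\lambda)g\Vert_p$. The claim follows from the two constants theorem in the sector slit along that half-line.

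Let $\varepsilon=\sup_\xi\Vert\Gamma(\lambda)(e_\xi w)\Vert_p\leq1$. Applying (\ref{inv4}) to $\omega v$, we get
\[
\Vert w^{[3k]}\Vert_1\leq3\Vert v-\omega v\Vert_1+\Vert(\omega v)^{[3]}\Vert_1\leq3A^{-c}+CA^3\varepsilon^c.
\]
Choose $A=\varepsilon^{-c/6}$ and $j=3k$.
\end{proof}

\subsection{The optimal rate of convergence}

We return to an arbitrary abstract Wiener space and state the main result.

\begin{theorem}\label{main}
Let $1<p<\infty$, and let $X$ be standardized and satisfy (H1)--(H3) with $\sigma^2<p/(p-1)$. There is a constant $C$, depending only on $p,r,\sigma,\eta$, such that for all $n\geq CD$
\[
\Vert f_n-1\Vert_p\leq C\sqrt{\frac Dn}\qquad\mbox{and}\qquad D_p(S_n)\leq\frac{CD}n.
\]
\end{theorem}

\begin{remark}
Every standardized density in $\LL^r$ satisfies (H2) and (H3) for some $\sigma$ and $\eta$, by Remark \ref{auto} and the proof of Theorem \ref{criterion}. The exponent $p$ may exceed $r$, so summation improves integrability. By Theorem \ref{criterion}, convergence in $\LL^p$ fails if the best constant $\sigma^2$ in (H2) exceeds $p/(p-1)$.
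\end{remark}

\begin{remark}\label{sharp}
For every $\sigma>1$ and all small enough $\eta$ the theorem is optimal in the following respects.
\begin{itemize}
\item \emph{The rate.} Let $X$ have $d$ independent coordinates, each with the same small, bounded, compactly supported perturbation of the Gaussian law, standardized and with nonzero third moment. Then (H2) and (H3) hold uniformly in $d$, while $D$ and $|\kappa_3|^2$ are of order $d$. By Theorem \ref{criterion} and Pinsker's inequality, both bounds are attained up to a constant as $n\to\infty$.
\item \emph{The range of $n$.} Let $X=\sqrt{1\pm\varepsilon}\,Z$ in $\R^d$, with a fair independent sign and a small fixed $\varepsilon$. Again $D$ is of order $d$. The event that all signs are positive gives $\Vert f_n\Vert_p\geq2^{-n}e^{cd}$. So $D_p(S_n)$ stays of order $D$ until $n$ is of order $D$.
\item \emph{The dependence on $\eta$ cannot be dropped.} If $X=\pm\sqrt{1-\varepsilon^2}+\varepsilon Z$ on the line, then $\sigma=1$ and $D=O(\log(1/\varepsilon))$. Yet $S_n$ is concentrated near a lattice as long as $n\varepsilon^2$ is small.
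\end{itemize}
\end{remark}

\begin{proof}
The hypotheses pass to the first $d$ coordinates of $X$ in an orthonormal basis of $H$. The densities of the projected sums form a martingale in $d$ which converges to $f_n$. By Fatou's lemma we may thus assume $W=\R^d$. Write $\psi=\SSS f=1+\sum_{l\geq3}\psi_l$ as a sum of homogeneous polynomials.

\emph{Step 1: $\rho_p(f_m-1)\to0$ at a rate depending only on $p,\sigma,\eta$.} By (H2), $|\psi|\leq C$ on the unit ball, so $|\psi(z)-1|\leq C|z|^3$ there by Schwarz's lemma. Let $\varphi$ be the characteristic function of $X$. The inequality $1-|\varphi(2\xi)|^2\leq4(1-|\varphi(\xi)|^2)$ and (H3) give $1-|\varphi(\xi)|^2\geq\eta\min(1,|\xi|^2)/4$. By (H2), for $z=h+i\xi$,
\[
|\psi(z)|e^{-Q(z)}\leq\min\big\{e^{-(q-\sigma^2)|h|^2/2},\ |\varphi(\xi)|+C|h|\big\}.
\]
Hence (\ref{gap}) holds uniformly, and Proposition \ref{blocks}(b) applies.

\emph{Step 2: an effective form of Proposition \ref{radius}.} We claim that for each $\varepsilon>0$ there are $m$ and $C'$, depending only on $\varepsilon,p,r,\sigma,\eta$, such that $u=f_m-1$ satisfies
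\begin{equation}\label{effective}
\Vert u^{[k]}\Vert_p\leq\varepsilon^k\qquad\mbox{for all }k\geq C'D.
\end{equation}
Fix $p_1>p$ whose conjugate exponent still exceeds $\sigma^2$, and let $m$ be large enough for Proposition \ref{uniform}(a) with exponent $p_1$. With the convention $f_0=1$, for every $\xi$
\[
|(e_\xi u)^{[k]}|\leq(1+f_m)^{[k]}=\sum_{l=0}^k\binom kl\Gamma(\sqrt{l/k})f_{ml}.
\]
So there is an integer $k_1\leq CD$, independent of $m$, such that
\begin{equation}\label{three}
\Vert(e_\xi u)^{[k]}\Vert_{p_1}\leq2^ke^{CD}\leq3^k\qquad\mbox{for }k\geq k_1.
\end{equation}

Let $p_0=\min(p,2)$ and $\lambda=\sqrt{p_0-1}/2$, and let $\Phi_l$ be the homogeneous parts of $\SSS\Gamma(2\lambda)(e_\xi u)$. By Nelson's theorem, (\ref{Barg}) and (\ref{three}), we have $\Vert\Phi_l\Vert_{(k)}\leq3$ for $k\geq k_1$. By (\ref{rho}) and Cauchy's estimate, $|\Phi_l|\leq C\rho_p(u)$ on the unit ball. Therefore (\ref{Lat}) with $k'=k_1$ gives
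\[
\Vert\Gamma(\lambda)(e_\xi u)^{[k]}\Vert_2^{1/k}\leq\sum_{l\geq0}2^{-l}\min\Big\{3,\ C_l\big(C\rho_p(u)+3\sqrt{k_1/k}\big)\Big\}.
\]
The right side does not depend on $\xi$. By Step 1 it is smaller than any prescribed $\varepsilon_1$ once $m$ and $k/k_1$ exceed suitable constants. Proposition \ref{inverse}, applied with exponent $p_0$ to $3^{-k}u^{[k]}$, then gives
\[
\Vert u^{[jk]}\Vert_1\leq C3^{jk}\varepsilon_1^{\theta k}.
\]
Here $j,\theta,C$ do not depend on $\varepsilon_1$. Since $\Vert u\Vert_1\leq2$, the same bound holds for the exponents between $jk$ and $j(k+1)$, up to a factor $2^j$. Thus $\Vert u^{[k]}\Vert_1^{1/k}$ is as small as we wish for all $k\geq C'D$. Interpolation with (\ref{three}) proves (\ref{effective}).

\emph{Step 3: the terms of low order.} Let $v=f-1$ and $s=\max(p,2)$. We claim that for $k\geq1$ and $n\geq C(D+k)$
\begin{equation}\label{low}
\binom nk\Vert\Gamma(\sqrt{k/n})v^{[k]}\Vert_s\leq\Big(C\sqrt{\frac{D+k}n}\Big)^k.
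\end{equation}
Let $t=c\min(1,\sqrt{k/D})$ and $g=\Gamma(\sqrt t)f$. If $c$ is small, then $\Vert g\Vert_2\leq e^k$ by Proposition \ref{uniform}(b), and $g$ satisfies (H2) with constant $1+t(\sigma^2-1)\leq3/2$. Proposition \ref{uniform}(a), applied to $g$ with $p=r=2$, gives $\Vert g^{[k]}\Vert_2\leq e^{Ck}$. For the finitely many $k$ which it does not cover, this follows from $\Vert g^{[k]}\Vert_2\leq\Vert g\Vert_2^k$. Hence $\Vert\psi_l\Vert_{(k)}\leq Ct^{-l/2}$ for all $l$, by (\ref{Barg}). For $l=3$, Proposition \ref{third} and (\ref{Lat}) with $k'=1$ give the better bound $\Vert\psi_3\Vert_{(k)}\leq C(1+\sqrt{D/k})$.

Put $a=(s-1)k/n$. Then $a/t\leq C(k+\sqrt{kD})/n\leq1/2$. By Nelson's theorem and (\ref{Barg}),
\[
\Vert\Gamma(\sqrt{k/n})v^{[k]}\Vert_s^{1/k}\leq\sum_{l\geq3}a^{l/2}\Vert\psi_l\Vert_{(k)}\leq Ca^{3/2}\Big(1+\sqrt{\frac Dk}\Big)+Ca^2\Big(1+\frac Dk\Big).
\]
Multiplication by $en/k$ gives (\ref{low}).

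\emph{Step 4: conclusion.} Apply Step 2 with $\varepsilon=1/(8eb^3)$, and write $n=j+mN$ with $m\leq j<2m$. Choose a positive integer $k_0\leq CD$ such that (\ref{effective}) holds for $k\geq k_0$ and $\Vert f_j\Vert_p\leq2^{k_0}$. By (\ref{terms}),
\[
\sum_{k>k_0}\Vert T_k\Vert_p\leq\sum_{k\geq2}4^{-k}\frac kN\leq\frac Cn.
\]
Next regard each $T_k$ as a formal polynomial in $\mu$ and $\nu-\mu$. Its coefficients are nonnegative, and the sum of all the $T_k$ is $(\mu+(\nu-\mu))^n$. Hence
\[
\sum_{k\leq k_0}T_k=\mu^n+\sum_{k=1}^{j+mk_0}c_k(\nu-\mu)^k\mu^{n-k},\qquad0\leq c_k\leq\binom nk.
\]
As $j+mk_0\leq CD$, the bound (\ref{low}) applies to every term of the last sum when $n\geq CD$, and the resulting series is geometric. We have thus written $f_n=1+G+R$, with real functions satisfying
\[
\int G\,d\mu=0,\qquad\Vert G\Vert_s\leq C\sqrt{D/n},\qquad\Vert R\Vert_p\leq C/n.
\]
The first assertion follows. Since $|1+x|^s\leq1+sx+C(x^2+|x|^s)$, we also have $\Vert1+G\Vert_s\leq1+CD/n$. Therefore $\Vert f_n\Vert_p\leq1+CD/n$, which gives the second assertion.
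\end{proof}

\subsection{The finite dimensional case: an optimal Berry--Esseen bound}

Let $W=H=\R^d$. Being standardized now means having mean zero and identity covariance matrix. Write $\nu_{S_n}$ for the law of $S_n$, so that $d_{TV}(\nu_{S_n},\mu)=\frac12\Vert f_n-1\Vert_1$.

\begin{corollary}\label{BE}
Let $X$ be a standardized vector in $\R^d$ satisfying (H2) and (H3), with arbitrary $\sigma$ and $\eta$. If (H1) holds, then with $C=C(r,\sigma,\eta)$
\[
d_{TV}(\nu_{S_n},\mu)\leq C\sqrt{\frac Dn}\quad\mbox{for }n\geq1,\qquad\Ent(\nu_{S_n}|\mu)\leq\frac{CD}n\quad\mbox{for }n\geq CD.
\]
If, instead of (H1), the Lebesgue density of $X$ is bounded by $M^d$, then the same bounds hold with $d$ in place of $D$ and with $C=C(M,\sigma,\eta)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $q=2\sigma^2$, and recall that $\Ent(\nu_{S_n}|\mu)\leq D_p(S_n)$. For $n<CD$ the total variation bound is trivial. For the last statement take $r=1+1/(2\sigma^2)$. With $Z$ independent of $X$, (H2) gives $Ee^{(r-1)|X|^2/2}=Ee^{\sqrt{r-1}\langle X,Z\rangle}\leq2^{d/2}$. Hence
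\[
\int f^rd\mu=Ef(X)^{r-1}\leq(\sqrt{2\pi}M)^{(r-1)d}\,2^{d/2},
\]
which is (H1) with $D=Cd$.
\end{proof}

For a density $\Gamma(\sqrt\alpha)g$, Lanconelli and Stan (2016) bound the total variation distance by $C(\alpha)(\Vert g\Vert_2^2-1)^{1/2}/\sqrt n$. Such a density satisfies (H3) with $\eta=1-e^{-(1-\alpha)/2}$. At the price of a dependence on $\sigma$, Corollary \ref{BE} replaces $\Vert g\Vert_2^2-1$ by $1+\log\Vert g\Vert_2$. For a product density this lowers the required sample size from exponential to linear in $d$.

The bounds which assume only moments concern convex sets rather than all Borel sets. For subgaussian vectors, the error is of order $d^{7/4}/\sqrt n$ in Bentkus (2003), of order $d^{3/2}/\sqrt n$ in the theorem of Ling (2026) with an absolute constant, and of order $d^{5/4}/\sqrt n$ up to a logarithm in Fang and Koike (2024). Entropic bounds with polynomial dependence on $d$ were obtained under a spectral gap by Courtade, Fathi and Pananjady (2019), and under log-concavity by Eldan, Mikulincer and Zhai (2020). Corollary \ref{BE} needs subgaussian marginals and a density, and we have not made its constant explicit. In return it makes no geometric assumption, it remains informative when $D$ is much smaller than $d$, and by Remark \ref{sharp} its order cannot be improved.

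\section*{References}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Arcones, M.A. and Gin\'e, E. (1993). On decoupling, series expansions, and tail behavior of chaos processes. \emph{J. Theoret. Probab.}, 6, 101--122.

Bakry, D., Gentil, I. and Ledoux, M. (2014). \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer.

Barron, A.R. (1986). Entropy and the central limit theorem. \emph{Ann. Probab.}, 14, 336--342.

Bentkus, V. (2003). On the dependence of the Berry--Esseen bound on dimension. \emph{J. Statist. Plann. Inference}, 113, 385--402.

Bergstr\"om, H. (1951). On asymptotic expansions of probability functions. \emph{Skand. Aktuarietidskr.}, 34, 1--34.

Bhangale, A., Khot, S., Liu, Y.P. and Minzer, D. (2024). On approximability of satisfiable $k$-CSPs: VI. arXiv:2411.15133.

Bloznelis, M. (2002). A note on the multivariate local limit theorem. \emph{Statist. Probab. Lett.}, 59, 227--233.

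Bobkov, S.G., Chistyakov, G.P. and G\"otze, F. (2019). R\'enyi divergence and the central limit theorem. \emph{Ann. Probab.}, 47, 270--323.

Bobkov, S.G. and G\"otze, F. (1999). Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.}, 163, 1--28.

Bogachev, V.I. (1998). \emph{Gaussian Measures}. American Mathematical Society.

Borell, C. (1982). Positivity improving operators and hypercontractivity. \emph{Math. Z.}, 180, 225--234.

Carlen, E.A. (1991). Some integral identities and inequalities for entire functions and their application to the coherent state transform. \emph{J. Funct. Anal.}, 97, 231--249.

Chen, J. and Sanz-Alonso, D. (2026). Sharp Frobenius-norm concentration for sample moment tensors. arXiv:2608.11084.

Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.}, 280, 643--689.

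Courtade, T.A., Fathi, M. and Pananjady, A. (2019). Existence of Stein kernels under a spectral gap, and discrepancy bounds. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55, 777--790.

Davydov, Y. (1992). A variant of an infinite-dimensional local limit theorem. \emph{J. Soviet Math.}, 61, 1853--1856.

Eldan, R., Lehec, J. and Shenfeld, Y. (2020). Stability of the logarithmic Sobolev inequality via the F\"ollmer process. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56, 2253--2269.

Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.}, 48, 2494--2524.

Fang, X. and Koike, Y. (2024). Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. \emph{Ann. Appl. Probab.}, 34, 2065--2106.

Gnedenko, B.V. (1954). Local limit theorem for densities. \emph{Doklady Akad. Nauk SSSR}, 95, 5--7.

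Hua, D., Song, A. and Tudose, S. (2026). On Talagrand's convexity conjecture. arXiv:2605.10908.

Janson, S. (1983). On hypercontractivity for multipliers on orthogonal polynomials. \emph{Ark. Mat.}, 21, 97--110.

Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.

Lanconelli, A. (2016). Prohorov-type local limit theorems on abstract Wiener spaces. arXiv:1607.04530.

Lanconelli, A. and Stan, A.I. (2016). A note on a local limit theorem for Wiener space valued random variables. \emph{Bernoulli}, 22, 2101--2112. arXiv:1503.06576.

Lata{\l}a, R. (2006). Estimates of moments and tails of Gaussian chaoses. \emph{Ann. Probab.}, 34, 2315--2331.

Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

Ling, Z. (2026). The multivariate Berry--Esseen theorem with an absolute constant. arXiv:2611.02195.

Prokhorov, Y.V. (1952). On a local limit theorem for densities. \emph{Doklady Akad. Nauk SSSR}, 83, 797--800.

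Ranga Rao, R. and Varadarajan, V.S. (1960). A limit theorem for densities. \emph{Sankhy\=a}, 22, 261--266.

Stein, E.M. (1970). \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton University Press.

Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 36, 423--439.

van Handel, R. (2025). On the subgaussian comparison theorem. arXiv:2512.18588.

}

\end{document}
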